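\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref,cleveref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\compl}{\overline}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Saturated families: a spectral bound and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Kleitman conjectured that a maximal family of subsets of $[n]$ with no $s$ pairwise disjoint members omits at most a $2^{-(s-1)}$ fraction of all sets. Buci\'c, Letzter, Sudakov and Tran proved that this fraction is at most $1/s$. They deduced this from a sharp theorem about $s$ different families, and asked for the extremal examples in that theorem.

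We answer their question completely. We also lower the bound $1/s$ to $\frac1s e^{-(s-2)/(26\sqrt n)}$. For fixed $s$ this gains order $1/\sqrt n$, where the best previous gain was of order $(\log n)/n$. The arguments resemble the recent spectral proof of Chv\'atal's conjecture by Ellis, Filmus and Friedgut. The Erd\H{o}s--Kleitman conjecture itself remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $s \ge 2$ and $n \ge s-1$. A family $\cF \subseteq 2^{[n]}$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, and is maximal with this property. (The members need not be distinct, so $\emptyset \notin \cF$.) A $2$-saturated family is a maximal intersecting family, and always has size $2^{n-1}$. How small can an $s$-saturated family be when $s \ge 3$?

In 1974, Erd\H{o}s and Kleitman~\cite{EK74} conjectured that the answer is $(1-2^{-(s-1)})2^n$, the size of the family of all sets meeting $[s-1]$. We do not prove this conjecture, but we improve the best known bound:

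\begin{theorem} \label{thm:saturated}
Let $s \ge 3$ and $n \ge s-1$. Every $s$-saturated family $\cF \subseteq 2^{[n]}$ satisfies
\[
 |\cF| \ge \left(1 - \frac1s \, e^{-(s-2)/(26\sqrt n)}\right) 2^n .
\]
\end{theorem}

No bound beyond $2^{n-1}$ was known until Buci\'c, Letzter, Sudakov and Tran~\cite{BLST18} proved that $|\cF| \ge (1-1/s)2^n$. They remarked that a further term of order $(\log n)/n$ can be gained, and Ge, Wang and Xu~\cite{GWX26} recently used the Kahn--Kalai--Linial theorem to replace the denominator $s$ by $s+\Omega(s(\log n)/n)$. Their gain comes from a single influential coordinate. \Cref{thm:saturated} draws on all coordinates at once, and gives the denominator $s+\Omega(s^2/\sqrt n)$. (It is of interest for $s = O(\sqrt{n\log n})$. The complements of the sets missing from $\cF$ form an $(s-1)$-intersecting family, and for larger $s$ Katona's theorem~\cite{Katona64} does better.)

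The bound of~\cite{BLST18} is a special case of a sharp inequality for sequences of $s$ families. The authors posed the problem of classifying the sequences which attain equality, and suggested that they all come from the case $s=2$. Our second result, \Cref{thm:equality}, settles this problem for all $n$ and $s$, confirming their suggestion.

Our method resembles the proof of Chv\'atal's conjecture by Ellis, Filmus and Friedgut~\cite{EFF26}, which builds on that of Chang, Liu and Liu~\cite{CLL26}. That proof has two halves. It attaches to the members of a family linearly independent functions whose supports and Fourier supports are both under control, and it bounds the multiplicity of an eigenvalue by the sum of the squared entries of a matrix. In \Cref{sec:spectral} we use analogs of both halves to sharpen an inequality of Talagrand, and in \Cref{sec:saturated} we deduce \Cref{thm:saturated}. The classification, in \Cref{sec:equality}, needs only the analog of the first half. \Cref{sec:obstacles} describes two obstacles to going further.

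\section{A spectral bound for disjoint occurrence}
\label{sec:spectral}

We write $\compl{T} = [n] \setminus T$, and let $\mu$ be the uniform measure on $2^{[n]}$. For families $\cA,\cB$, let $\cA \bx \cB$ consist of the sets which contain a member of $\cA$ and a member of $\cB$ disjoint from it. Let $\cF^{(m)} = \cF \bx \cdots \bx \cF$, with $m$ factors. Talagrand's form~\cite{Talagrand94} of the van den Berg--Kesten inequality states that for upsets $\cA,\cB$,
\begin{equation} \label{eq:talagrand}
 |\{T \in \cA : \compl{T} \in \cB\}| \ge |\cA \bx \cB| .
\end{equation}
We show that there is slack in \eqref{eq:talagrand} when $\cA = \cF^{(m-1)}$ and $\cB = \cF$.

The \emph{boundary graph} of an upset $\cU$ is the bipartite graph which joins $A \in \cU$ to $A \setminus \{i\}$ whenever $A \setminus \{i\} \notin \cU$. Let $\Gamma(\cU)$ be the size of a largest matching in this graph.

\begin{theorem} \label{thm:slack}
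Let $\cF \subseteq 2^{[n]}$ be an upset and let $m \ge 2$. Put $\cU = \cF^{(m)}$ and $\cM = \{T \in \cF^{(m-1)} : \compl{T} \in \cF\}$. Then
\[
 |\cM| \ge |\cU| + \tfrac12 \Gamma(\cU).
\]
\end{theorem}

The proof occupies the rest of this section. Let $\chi_S(T) = (-1)^{|S \cap T|}$. The \emph{degree} of a function $f = \sum_S \hat f(S)\chi_S$ is the largest $|S|$ with $\hat f(S) \ne 0$. For disjoint $P,Q \subseteq [n]$, define
\[
 g_{P,Q} = \prod_{i \in P} (\chi_{\{i\}} - 1) \prod_{i \in Q} (\chi_{\{i\}} + 1).
\]
This function is supported on the sets $T$ with $P \subseteq T$ and $Q \subseteq \compl{T}$. Its Fourier expansion is supported on subsets of $A = P \cup Q$, and begins
\begin{equation} \label{eq:expansion}
 g_{P,Q} = \chi_A + \sum_{i \in Q} \chi_{A \setminus \{i\}} - \sum_{i \in P} \chi_{A \setminus \{i\}} + (\text{terms of degree at most } |A|-2).
\end{equation}
The two kinds of eigenfunctions in~\cite{EFF26} are, up to sign, the Fourier transforms of $g_{\emptyset,A}$ and $g_{A,\emptyset}$. The functions $g_{P,Q}$ already appear in the algebraic proof in~\cite{BLST18}, which uses their leading terms. Our gain comes from the next terms.

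For each $A \in \cU$, fix a partition $A = A_1 \cup \cdots \cup A_m$ into members of $\cF$; this is possible because $\cF$ is an upset. Let $V$ be the space of real functions supported on $\cM$, so that $\dim V = |\cM|$. All $m$ functions $g_{A,j} := g_{A \setminus A_j,\, A_j}$ belong to $V$. By \eqref{eq:expansion},
\begin{equation} \label{eq:difference}
 \frac12 \sum_{j=2}^m (g_{A,1} - g_{A,j}) = \sum_{i \in A} b(A,i)\, \chi_{A \setminus \{i\}} + (\text{terms of degree at most } |A|-2),
\end{equation}
where $b(A,i) = m-1$ for $i \in A_1$, and $b(A,i) = -1$ for $i \in A \setminus A_1$.

Let $\mathbf{B}$ be the matrix with rows indexed by $\cU$ and columns indexed by $2^{[n]} \setminus \cU$, whose entry is $b(A,i)$ on each edge $(A, A \setminus \{i\})$ of the boundary graph, and $0$ elsewhere. We claim that
\begin{equation} \label{eq:rank}
 |\cM| \ge |\cU| + \rank \mathbf{B}.
\end{equation}
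To see this, let $V_k$ consist of the functions in $V$ of degree at most $k$, with $V_{-1} = \{0\}$, and let $L_k$ be the image of $V_k$ under the map $f \mapsto \sum_{|S|=k} \hat f(S) \chi_S$. The kernel of this map is $V_{k-1}$, so $L = \bigoplus_k L_k$ has dimension $\dim V$. For every $A \in \cU$, the space $L$ contains $\chi_A$ by \eqref{eq:expansion}, and it contains $\sum_{i \in A} b(A,i) \chi_{A \setminus \{i\}}$ by \eqref{eq:difference}. Modulo the span of $\{\chi_A : A \in \cU\}$, the latter vectors are the rows of $\mathbf{B}$. This proves \eqref{eq:rank}.

It remains to show that $\rank \mathbf{B} \ge \Gamma/2$, where we may assume that $\Gamma = \Gamma(\cU)$ is positive. We first rescale the matrix. Rescaling before taking the trace of a square is the technique that Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY11} used for design matrices. We need the following theorem of Sinkhorn and Knopp~\cite{SK67}: if a nonnegative square matrix has positive diagonal entries, then alternately normalizing its row sums and its column sums produces a sequence which converges to a doubly stochastic matrix.

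A largest matching in the boundary graph picks out a $\Gamma \times \Gamma$ submatrix $\mathbf{B}_0$ of $\mathbf{B}$ with nonzero diagonal entries. Apply the Sinkhorn--Knopp theorem to the entrywise square of $\mathbf{B}_0$, and multiply the rows and columns of $\mathbf{B}_0$ by the square roots of the scaling factors. In the limit we obtain a $\Gamma \times \Gamma$ matrix $\mathbf{C}$ such that:
\begin{itemize}
\item Every row and every column of $\mathbf{C}$ is a unit vector.
\item $\mathbf{C}$ vanishes wherever $\mathbf{B}_0$ does.
\item The rank $r$ of $\mathbf{C}$ satisfies $1 \le r \le \rank \mathbf{B}$, since rank cannot increase in a limit.
\end{itemize}

Let $\mathbf{H} = \mathbf{C}\mathbf{C}^{\mathsf T} - \mathbf{I}$. We will show that
\[
 \frac{\Gamma(\Gamma - r)}{r} \stackrel{\text{(LB)}}{\le} \sum_{A,A'} \mathbf{H}(A,A')^2 \stackrel{\text{(UB)}}{\le} \Gamma .
\]
These inequalities give $r \ge \Gamma/2$, and \Cref{thm:slack} then follows from \eqref{eq:rank}.

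\paragraph{Proof of (UB):} The rows of $\mathbf{C}$ are unit vectors, so $\mathbf{H}$ has zero diagonal. Distinct sets $A,A' \in \cU$ have at most one common neighbor in the boundary graph, because such a neighbor must equal $A \cap A'$. Hence the sum $\mathbf{H}(A,A') = \sum_S \mathbf{C}(A,S)\mathbf{C}(A',S)$ has at most one nonzero term. Therefore
\[
 \sum_{A,A'} \mathbf{H}(A,A')^2 = \sum_S \sum_{A \ne A'} \mathbf{C}(A,S)^2\, \mathbf{C}(A',S)^2 \le \sum_S \Bigl( \sum_A \mathbf{C}(A,S)^2 \Bigr)^2 = \Gamma,
\]
where the last step holds since the columns are unit vectors.

\paragraph{Proof of (LB):} Since $\mathbf{H}$ is symmetric, the sum of its squared entries is $\Tr \mathbf{H}^2$, the sum of its squared eigenvalues. Every vector in the kernel of $\mathbf{C}^{\mathsf T}$ is mapped by $\mathbf{H}$ to its negative, which gives $\Gamma - r$ eigenvalues equal to $-1$. As $\Tr \mathbf{H} = 0$, the other $r$ eigenvalues add up to $\Gamma - r$. By Cauchy--Schwarz,
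\[
 \Tr \mathbf{H}^2 \ge (\Gamma - r) + \frac{(\Gamma - r)^2}{r} = \frac{\Gamma(\Gamma - r)}{r}.
\]
This proves (LB), and with it \Cref{thm:slack}.

\section{The bound for saturated families}
\label{sec:saturated}

To apply \Cref{thm:slack} we need a lower bound on $\Gamma$. We derive one from an isoperimetric inequality of Talagrand~\cite{Talagrand93}. For $\cA \subseteq 2^{[n]}$, let $h_{\cA}(T)$ be the number of neighbors of $T$ in the hypercube that lie outside $\cA$ if $T \in \cA$, and let $h_{\cA}(T) = 0$ otherwise. Then
\begin{equation} \label{eq:isoperimetry}
 \Ex_\mu\bigl[\sqrt{h_{\cA}}\,\bigr] \ge \sqrt2\, \mu(\cA)(1 - \mu(\cA)).
\end{equation}

\begin{lemma} \label{lem:matching}
If $n \ge 2$ and $\cU \subseteq 2^{[n]}$ is an upset of measure $p$, then $2^{-n}\Gamma(\cU) \ge p(1-p)/\sqrt{2n}$.
\end{lemma}

\begin{proof}
Let $\gamma = 2^{-n}\Gamma(\cU)$. By K\H{o}nig's theorem, the boundary graph has a vertex cover $\cC$ of measure $\gamma$. Let $\cA = (2^{[n]} \setminus \cU) \cup \cC$. Then $h_{\cA}$ vanishes outside $\cC$, and $\mu(\cA)$ is within $\gamma$ of $1-p$. Since $x(1-x)$ is $1$-Lipschitz on $[0,1]$, inequality \eqref{eq:isoperimetry} gives $\sqrt n\, \gamma \ge \sqrt2\,(p(1-p) - \gamma)$. The lemma follows because $\sqrt n + \sqrt 2 \le 2\sqrt n$.
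\end{proof}

\begin{proof}[Proof of \Cref{thm:saturated}]
As noted in~\cite{BLST18}, saturation implies that
\begin{equation} \label{eq:duality}
 T \notin \cF \iff \compl{T} \in \cF^{(s-1)} .
\end{equation}
For $T \ne \emptyset$ this is immediate. For $T = \emptyset$ we need $[n] \in \cF^{(s-1)}$. This follows from the first case if some nonempty set is missing from $\cF$, and from $n \ge s-1$ otherwise. In particular, \eqref{eq:duality} shows that $\cF$ is an upset.

Let $q = 1 - \mu(\cF)$, and let $p_t = \mu(\cF^{(s-t)})$ for $1 \le t \le s-1$. By \eqref{eq:duality},
\[
 q = p_1 \le p_2 \le \cdots \le p_{s-1} = 1-q.
\]
For $1 \le t \le s-2$, apply \Cref{thm:slack} with $m = s-t$. By \eqref{eq:duality}, we have $\cM = \cF^{(m-1)} \setminus \cF^{(s-1)}$, so $\mu(\cM) = p_{t+1} - q$. Using \Cref{lem:matching}, and writing $\delta = 1/\sqrt{32n}$, we get
\begin{equation} \label{eq:recursion}
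 p_{t+1} - p_t \ge q + \frac{p_t(1-p_t)}{\sqrt{8n}} \ge q + \delta \min(p_t, 1-p_t).
\end{equation}

Let $a$ be the number of $t \in [s-2]$ with $p_t \le 1/2$, and let $b = s-2-a$. We use \eqref{eq:recursion} from both ends:
\begin{itemize}
\item If $1 \le t \le a$ then $p_{t+1} \ge q + (1+\delta)p_t$. Starting from $p_1 = q$, we obtain $p_{a+1} \ge q \sum_{i=0}^{a} (1+\delta)^i$.
\item If $a < t \le s-2$ then $1 - p_t \ge q + (1+\delta)(1-p_{t+1})$. Starting from $1 - p_{s-1} = q$, we obtain $1 - p_{a+1} \ge q \sum_{i=0}^{b} (1+\delta)^i$.
\end{itemize}
The two sums have $s$ terms in total, and the exponents add up to $(a^2+b^2+s-2)/2 \ge s(s-2)/4$. Adding the two bounds and applying the AM--GM inequality gives
\[
 1 \ge sq\,(1+\delta)^{(s-2)/4}.
\]
Finally, $\ln(1+\delta) \ge 1/(1+\sqrt{32n}) \ge 1/(6.5\sqrt n)$ since $n \ge 2$. Hence $q \le \frac1s e^{-(s-2)/(26\sqrt n)}$.
\end{proof}

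\section{Extremal cross saturated sequences}
\label{sec:equality}

A sequence $\cF_1,\dots,\cF_s \subseteq 2^{[n]}$ is \emph{cross dependent} if there are no pairwise disjoint sets $A_1 \in \cF_1, \dots, A_s \in \cF_s$. It is \emph{cross saturated} if, in addition, adding any new set to any of the families destroys this property. Buci\'c, Letzter, Sudakov and Tran proved that every cross saturated sequence satisfies $\sum_i |\cF_i| \ge (s-1)2^n$. We show that the extremal examples listed in~\cite[Section 3]{BLST18} are the only ones. In this section $n$ and $s \ge 2$ are arbitrary.

\begin{theorem} \label{thm:equality}
A cross saturated sequence $\cF_1,\dots,\cF_s \subseteq 2^{[n]}$ satisfies $\sum_i |\cF_i| = (s-1)2^n$ if and only if, after reordering, $\cF_1$ is an upset,
\[
 \cF_2 = \{T : \compl{T} \notin \cF_1\}, \qquad \text{and} \qquad \cF_3 = \cdots = \cF_s = 2^{[n]}.
\]
\end{theorem}

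We begin with a consequence of equality in \eqref{eq:talagrand}. In the language of shattered sets, it is an instance of a result of Bollob\'as and Radcliffe~\cite{BR95}: equality in the reverse Sauer inequality forces equality in the Sauer inequality. The functions $g_{P,Q}$ give a short proof.

\begin{lemma} \label{lem:subcube}
Let $\cA,\cB$ be upsets, let $\cU = \cA \bx \cB$, and let $\cM = \{T \in \cA : \compl{T} \in \cB\}$. Then $|\cM| \ge |\cU|$. If equality holds and $\compl{W} \notin \cU$, then there is a set $P \subseteq W$ such that no $T \in \cM$ satisfies $T \cap W = P$.
\end{lemma}

\begin{proof}
Partition each $A \in \cU$ into $A' \in \cA$ and $A'' \in \cB$, and let $g_A = g_{A',A''}$. These functions are supported on $\cM$, and they are linearly independent by \eqref{eq:expansion}. So $|\cM| \ge |\cU|$, and in the case of equality they span all functions supported on $\cM$.

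Now consider the $2^{|W|}$-dimensional space of functions whose Fourier expansion is supported on supersets of $\compl{W}$. All of them are orthogonal to $g_A$ unless $A \supseteq \compl{W}$. Since $\compl{W} \notin \cU$, fewer than $2^{|W|}$ members of $\cU$ contain $\compl{W}$. So the space contains a nonzero function $f$ orthogonal to every $g_A$, and this $f$ vanishes on $\cM$. It has the form $f(T) = \chi_{\compl{W}}(T)\, \psi(T \cap W)$, and we take any $P$ with $\psi(P) \ne 0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:equality}]
The listed sequences clearly have total size $(s-1)2^n$. Conversely, consider a cross saturated sequence of this total size. Let $\cU_i$ be the $\bx$-product of all the families other than $\cF_i$. Saturation says that $T \notin \cF_i$ if and only if $\compl{T} \in \cU_i$. Hence each $\cF_i$ is an upset, and $\sum_i |\cU_i| = 2^n$. If at most two of the families differ from $2^{[n]}$, the same equivalence shows that the sequence has the stated form. So suppose, for a contradiction, that $\cF_1,\cF_2,\cF_3$ all differ from $2^{[n]}$, that is, none of them contains $\emptyset$.

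Following~\cite{BLST18}, let
\[
 \cM_i = \{T : T \in \cF_1 \bx \cdots \bx \cF_{i-1} \text{ and } \compl{T} \in \cF_{i+1} \bx \cdots \bx \cF_s\},
\]
where an empty product is $2^{[n]}$. These families are pairwise disjoint: a set $T \in \cM_i \cap \cM_j$ with $i<j$ would lie in $\cF_1 \bx \cdots \bx \cF_i$, while $\compl{T} \in \cF_{i+1} \bx \cdots \bx \cF_s$. By \Cref{lem:subcube}, $|\cM_i| \ge |\cU_i|$. Since $\sum_i |\cU_i| = 2^n$, equality holds for every $i$, and the $\cM_i$ partition $2^{[n]}$.

As $\emptyset \notin \cF_1$, we have $[n] \in \cU_1$, and so $\cF_2$ is nonempty. Let $W$ be a minimal member of $\cF_2$. Then $W \ne \emptyset$ and $\compl{W} \notin \cU_2$. By \Cref{lem:subcube}, there is a partition $W = P \cup Q$ such that the subcube
\[
 \cC = \{T : P \subseteq T \subseteq \compl{Q}\}
\]
is disjoint from $\cM_2$. Write $\cB = \cF_3 \bx \cdots \bx \cF_s$, and note that $\emptyset \notin \cB$. Every $T \in \cC$ lies in some $\cM_i$ with $i \ge 3$, or else in $\cM_1$. Accordingly, it satisfies one of
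\[
 \text{(I)} \quad T \in \cF_1 \bx \cF_2, \qquad\qquad \text{(II)} \quad \compl{T} \in \cF_2 \bx \cB .
\]

By the minimality of $W$, no subset of $W$ contains both a member of $\cF_2$ and a nonempty set disjoint from it. Hence the bottom element $P$ of $\cC$ fails (I), and so satisfies (II). Likewise the top element $\compl{Q}$ fails (II), and so satisfies (I). This allows us to make the following two choices.
\begin{itemize}
\item Let $T$ be a minimal member of $\cC \cap \cF_1$. Cross dependence rules out (II), so $T$ contains disjoint sets $A_1 \in \cF_1$ and $A_2 \in \cF_2$. Any element of $A_2 \setminus P$ could be deleted from $T$ without leaving $\cC \cap \cF_1$. Thus $A_2 \subseteq P$, and the minimality of $W$ gives $P = W$.
\item Let $T$ be a maximal member of $\cC$ with $\compl{T} \in \cB$. Cross dependence rules out (I), so $\compl{T}$ contains disjoint sets $A_2 \in \cF_2$ and $B \in \cB$. Any element of $A_2 \setminus Q$ could be added to $T$. Thus $A_2 \subseteq Q$, and so $Q = W$.
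\end{itemize}
Since $P$ and $Q$ are disjoint and $W \ne \emptyset$, this is a contradiction.
\end{proof}

\section{Two obstacles}
\label{sec:obstacles}

For a $3$-saturated family and $m=2$, the families in \Cref{thm:slack} satisfy $|\cM| + 2|\cU| = 2^n$. So the case $s=3$ of the Erd\H{o}s--Kleitman conjecture is the inequality $|\cM| \ge 2|\cU|$. The following examples show where our argument stops short of it.

\begin{description}
\item[Majorities:] Split $[n]$ into two halves of odd size, and let $\cF$ consist of the sets containing a majority of at least one half. This family is $3$-saturated, and $|\cM| - |\cU| = 2^{n-2}$. However, every edge of the boundary graph of $\cU$ joins the two middle layers of one of the halves, so $\Gamma(\cU) = O(2^n/\sqrt n)$. Thus no better estimate of $\Gamma$ can improve the order $1/\sqrt n$ in \Cref{thm:saturated}.

\item[Pentagons:] Let $\cF$ be the upset generated by the edges of a $5$-cycle. It has no three pairwise disjoint members, yet $|\cU| = 6$ and $|\cM| = 10$. So a proof of $|\cM| \ge 2|\cU|$ has to use saturation, which \Cref{thm:slack} does not.
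\end{description}

Both examples are consistent with the following dimension-free version of \Cref{thm:slack}, which we have not been able to prove. For $s=3$ it would improve the constant $2/3$ of~\cite{BLST18}.

\medskip

\textbf{Conjecture:} There is a constant $c>0$ such that for every upset $\cF$, the families $\cU = \cF \bx \cF$ and $\cM = \{T \in \cF : \compl{T} \in \cF\}$ satisfy $\mu(\cM) \ge \mu(\cU) + c\,\mu(\cU)(1-\mu(\cU))$.

\paragraph{AI disclosure} This note was written by an AI system. None of the proofs relies on computer calculation.

\end{document}
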